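\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{key}[theorem]{Key theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Open question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\HP}{\mathbb{H}\mathrm{P}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complex Veronese embeddings are optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal bound on normal curvatures for immersions of $\CP^n$ into a Euclidean ball, for every $n$.
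The bound holds for all closed symplectic $2n$-manifolds, and only the Veronese embedding attains it.
The same method shows that every Riemannian metric on such a manifold has a point where the scalar curvature is at most $n(n+1)$ times the maximal sectional curvature.
\end{abstract}

\section{Introduction}

Throughout, $\BB^q\subset\RR^q$ is the closed unit ball around the origin.
Immersions are smooth, and an immersed manifold carries the induced metric.
We write $\II$ for the second fundamental form and $H$ for its trace.
The \emph{normal curvature} in the direction of a unit vector $v$ is $|\II(v,v)|$.

The \emph{Veronese embedding} of $\CP^n$ sends the line spanned by a unit vector $z\in\CC^{n+1}$ to the Hermitian matrix
\[\sqrt{\tfrac{n+1}{n}}\,\left(zz^*-\tfrac1{n+1}I\right).\]
Its image lies in the unit sphere, and each of its geodesics is a circle of curvature $\sqrt{2n/(n+1)}$.

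Michael Gromov showed that every closed manifold embeds into some $\BB^q$ with normal curvatures below $\sqrt3$, and asked for the least possible bound for a given manifold \cite{gromov2,gromov3}.
Anton Petrunin found it for tori \cite{petrunin-tori}.
He then asked whether the Veronese embeddings give the answer for projective spaces; see \cite{petrunin-tori} for the real case and \cite{petrunin-veronese} for the complex and quaternionic cases.
We settle the complex case.

Let us call a closed connected $2n$-dimensional manifold $M$ \emph{symplectic-like} if it admits a spin$^c$ structure and $\omega^n\ne0$ for some $\omega\in H^2(M;\RR)$.
This is a purely topological condition.
It holds for all closed connected symplectic manifolds, in particular for smooth complex projective varieties.

\begin{theorem}\label{thm:main}
Let $M$ be a symplectic-like $2n$-manifold immersed in $\BB^q$.
Then in some direction its normal curvature is at least
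\[\sqrt{\tfrac{2n}{n+1}}.\]
If no normal curvature exceeds this value, then $M$ is $\CP^n$ and the immersion is congruent to the Veronese embedding.
\end{theorem}

The inequality survives averaging over directions.
Denote by $Z(p)$ the mean of $|\II(v,v)|^2$ over the unit vectors $v\in\T_p$, and set $|\II|^2=\sum_{i,j}|\II(e_i,e_j)|^2$ for an orthonormal basis $e_i$ of $\T_p$.

\begin{theorem}\label{thm:average}
Let $M$ be a symplectic-like $2n$-manifold immersed in $\RR^q$.
\begin{enumerate}
\item[(a)] At some point, $|H|^2\le 2|\II|^2$.
\item[(b)] If $M$ lies in $\BB^q$, then $|\II|^2\ge 2n^2$ at some point.
\item[(c)] If $M$ lies in $\partial\BB^q$, or if it lies in $\BB^q$ and has normal curvatures at most $2$, then $Z\ge\frac{2n}{n+1}$ at some point.
\end{enumerate}
\end{theorem}

All three inequalities become identities for the Veronese embedding, and also for the product of $n$ two-spheres of radius $1/\sqrt n$.
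In codimension $k$, part (b) yields a normal curvature of at least $\sqrt{n/k}$.

These results have an intrinsic counterpart.
Below, $\Sc$ is the scalar curvature and $\Rop$ is the curvature operator on 2-forms; on the unit sphere, $\Rop$ is the identity.

\begin{theorem}\label{thm:intrinsic}
Let $M$ be a symplectic-like $2n$-manifold with an arbitrary Riemannian metric.
Denote by $K_{\max}(p)$ the largest sectional curvature at $p$, and by $\lambda_{\max}(p)$ the largest eigenvalue of $\Rop$ at $p$.
\begin{enumerate}
\item[(a)] At some point, $\Sc\le n(n+1)K_{\max}$.
\item[(b)] At some point, $\Sc\le 2n\lambda_{\max}$.
\end{enumerate}
\end{theorem}

Both are identities for the Fubini--Study metric.
Thus \textit{among all metrics on $\CP^n$ with sectional curvature at most $1$, the Fubini--Study metric has the largest minimum of scalar curvature.}
No lower bound on sectional curvature is assumed.

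To state the result behind these three theorems, we need one more function.
In a suitable orthonormal basis, a 2-form can be written as $\alpha=\sum_{j=1}^n a_j\,e^{2j-1}\wedge e^{2j}$.
Its \emph{mass} and \emph{comass} are the norms
\[|\alpha|_1=\sum_j|a_j|,\qquad |\alpha|_\infty=\max_j|a_j|.\]
They are dual with respect to the product $\langle\alpha,\beta\rangle=\sum_{i<j}\alpha_{ij}\beta_{ij}$.
Set
\[\Sc^*(p)=\max\left\{\,2\langle\Rop\sigma,\sigma\rangle \;:\; \sigma\in\Lambda^2\T^*_p,\ |\sigma|_\infty\le1\,\right\}.\]
This function is continuous and nonnegative.
If $\sigma$ is the fundamental form of an almost Hermitian structure, then $2\langle\Rop\sigma,\sigma\rangle$ is its star scalar curvature; this explains the notation.

\begin{key}\label{thm:key}
Let $M$ be a symplectic-like manifold with an arbitrary Riemannian metric, and let $\xi$ be a smooth positive function on $M$.
If the function
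\[\Sc-\Sc^*-4\,\frac{\Delta\xi}{\xi}\]
is nonnegative, then it vanishes identically.
In particular, it is nonpositive somewhere.
\end{key}

For tori, the proof in \cite{petrunin-tori} rests on the absence of metrics with positive scalar curvature.
That obstruction says nothing about $\CP^n$, and the key theorem takes its place.
Our passage from the intrinsic obstruction to immersions in a ball follows \cite{petrunin-tori}.

The optimal bound for $\CP^2$ is due to Petrunin \cite{petrunin-veronese}.
Otis Chodosh and Chao Li found it for $S^n\times S^1$ \cite{chodosh-li}, and Tsz-Kiu Aaron Chow and Jingbo Wan found it for $\RP^3$ \cite{chow-wan-3}.
The work closest to \ref{thm:main} is another paper of Chow and Wan \cite{chow-wan}.
They obtain the same bound and rigidity, as well as a quaternionic version, for those immersions whose induced metric carries a compatible harmonic structure form.
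In \ref{thm:main}, nothing is assumed about the induced metric.

Similarly, the inequality $\Sc\le\Sc^*$ is classical for metrics compatible with a symplectic form.
For arbitrary metrics in dimension four, \ref{thm:key} can be obtained from the Weitzenb\"ock formula for self-dual harmonic forms, as used by Matthew Gursky \cite{gursky} and Claude LeBrun \cite{lebrun}.
In higher dimensions, the numbers $|a_j|$ of a harmonic 2-form need not agree, and we use harmonic spinors instead.

Estimates of the spin$^c$ Lichnerowicz formula by these norms of 2-forms are well known; see \cite{goette-semmelmann} and \cite{cecchini-hirsch-zeidler}.
They bound the scalar curvature by the curvature of an auxiliary connection.
The new step is to eliminate this connection: we show that if $\Sc>\Sc^*$, then a harmonic spinor can be used to improve the connection that defines it.

Real and quaternionic projective spaces are not treated here.
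The argument uses convexity in the space of connections, which is lost for a nonabelian structure group.

\begin{question}
Is the Veronese embedding of $\HP^n$ optimal for every $n$?
Does every metric on $\HP^n$ have a point where $\Sc\le 4n(n+2)K_{\max}$?
\end{question}

We prove rigidity only for immersions.

\begin{question}
Suppose a symplectic-like $2n$-manifold has sectional curvature at most $1$ and $\Sc\ge n(n+1)$.
Must it be $\CP^n$ with the Fubini--Study metric?
\end{question}

\section{Gauss and Berger formulas}

The sign of the curvature tensor is chosen so that $R_{ijij}$ is a sectional curvature.
Thus
\[(\Rop\sigma)_{ij}=\sum_{k<l}R_{ijkl}\sigma_{kl}
\qquad\text{and}\qquad
4\langle\Rop\sigma,\sigma\rangle=\sum_{i,j,k,l}R_{ijkl}\sigma_{ij}\sigma_{kl}.\]
We also view a 2-form $\sigma$ as the skew operator $e_i\mapsto\sum_j\sigma_{ij}e_j$; its operator norm is $|\sigma|_\infty$.

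\begin{lemma}\label{lem:gauss}
For a $2n$-manifold immersed in $\RR^q$, we have
\[\Sc=|H|^2-|\II|^2,\qquad 4n(n+1)Z=|H|^2+2|\II|^2,\qquad \Sc^*\le|\II|^2.\]
If $\Sc^*=|\II|^2$ at $p$, then there is a skew operator $\sigma$ on $\T_p$ such that $\II(\sigma v,\sigma y)=\II(v,y)$ for all $v,y\in\T_p$.
\end{lemma}

\begin{proof}
The Gauss formula reads $R_{ijkl}=\langle\II_{ik},\II_{jl}\rangle-\langle\II_{il},\II_{jk}\rangle$.
Its trace is the first identity.
The second identity is the formula for the mean of a quartic form over the unit sphere; compare \cite[2.1]{petrunin-tori}.
The Gauss formula also gives
\[2\langle\Rop\sigma,\sigma\rangle=\sum_{i,k}\langle\II(e_i,e_k),\II(\sigma e_i,\sigma e_k)\rangle.\]
If $|\sigma|_\infty\le1$, then the norm of the form $\II(\sigma\,\cdot\,,\sigma\,\cdot\,)$ is at most $|\II|$.
The remaining statements follow from the Cauchy--Schwarz inequality and its equality case.
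\end{proof}

The next computation extends Marcel Berger's formula for the mean holomorphic sectional curvature \cite{berger}.

\begin{lemma}\label{lem:berger}
At any point of a Riemannian $2n$-manifold where $K_{\max}\ge0$, we have
\[\Sc-\Sc^*\ge\tfrac43\left(\Sc-n(n+1)K_{\max}\right).\]
\end{lemma}

\begin{proof}
The algebraic curvature operator $\Rop'=K_{\max}I-\Rop$ has nonnegative sectional curvature.
We mark its curvatures by primes; so $\Sc'=2n(2n-1)K_{\max}-\Sc$.

Suppose $|\sigma|_\infty\le1$.
For a standard Gaussian vector $v$, the expectation of $R'(v,\sigma v,v,\sigma v)$ is nonnegative.
It equals
\[\sum_{a,b}\bigl[R'(e_a,\sigma e_a,e_b,\sigma e_b)+R'(e_a,\sigma e_b,e_b,\sigma e_a)+R'(e_a,\sigma e_b,e_a,\sigma e_b)\bigr].\]
The first terms add up to $4\langle\Rop'\sigma,\sigma\rangle$.
By the first Bianchi identity, the second terms add up to half of this.
The third terms give $\sum_b\Ric'(\sigma e_b,\sigma e_b)$, which is at most $\Sc'$ since $\Ric'\ge0$.
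Hence $6\langle\Rop'\sigma,\sigma\rangle\ge-\Sc'$.

Since $\langle\sigma,\sigma\rangle\le n$, it follows that
\[2\langle\Rop\sigma,\sigma\rangle\le 2nK_{\max}+\tfrac13\Sc'=\tfrac43n(n+1)K_{\max}-\tfrac13\Sc.\qedhere\]
\end{proof}

\section{Special cases}

Here we deduce the first three theorems from the key theorem, by making special choices of $\xi$.

\begin{proof}[Proof of \ref{thm:intrinsic}]
Note that $\Sc\le 2n(2n-1)K_{\max}\le 2n(2n-1)\lambda_{\max}$.
So (a) holds at any point where $K_{\max}<0$, and (b) holds at any point where $\lambda_{\max}<0$.

By \ref{thm:key} with $\xi\equiv1$, there is a point $p$ with $\Sc(p)\le\Sc^*(p)$.
If $K_{\max}(p)\ge0$, then \ref{lem:berger} gives (a) at $p$.
If $\lambda_{\max}(p)\ge0$, then $\Sc^*(p)\le2n\lambda_{\max}(p)$, which gives (b).
\end{proof}

\begin{proof}[Proof of \ref{thm:average}]
By \ref{lem:gauss},
\begin{equation}\label{eq:H-II}
\Sc-\Sc^*=|H|^2-2|\II|^2+\left(|\II|^2-\Sc^*\right)\ge|H|^2-2|\II|^2.
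\end{equation}
So (a) follows from \ref{thm:key} with $\xi\equiv1$.

Split the position vector into its tangential and normal parts, $x=x^\top+x^\perp$.
For $\xi=\exp(-\frac a2|x|^2)$, we have
\[-4\,\frac{\Delta\xi}{\xi}=4a\left(2n+\langle H,x^\perp\rangle\right)-4a^2|x^\top|^2.\]
If $a=n$ and $|x|\le1$, then
\[|H|^2-4\,\frac{\Delta\xi}{\xi}=|H+2nx^\perp|^2+8n^2-4n^2|x|^2\ge4n^2.\]
Together with \eqref{eq:H-II} and \ref{thm:key}, this proves (b).

Now take $a=2n$.
By \ref{lem:gauss}, $|H|^2-2|\II|^2=2|H|^2-4n(n+1)Z$.
Therefore
\begin{equation}\label{eq:four}
\begin{aligned}
\Sc-\Sc^*-4\,\frac{\Delta\xi}{\xi}
&=4n(n+1)\left(\tfrac{2n}{n+1}-Z\right)+\left(|\II|^2-\Sc^*\right)\\
&\quad+2|H+2nx^\perp|^2+8n^2\left(1-|x|^2-|x^\top|^2\right).
\end{aligned}
\end{equation}
The last term vanishes if $M$ lies in $\partial\BB^q$.
If $M$ lies in $\BB^q$ and has normal curvatures at most $2$, then $|x|\le\cos\beta$, where $\beta$ is the angle between $x$ and the normal space \cite[4.1]{petrunin-tori}.
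Since $|x^\top|\le\sin\beta$, the last term is nonnegative in this case too.

So in (c) the last three terms of \eqref{eq:four} are nonnegative.
By \ref{thm:key}, the first one is nonpositive somewhere.
\end{proof}

\begin{proof}[Proof of \ref{thm:main}]
Set $\kappa=\sqrt{2n/(n+1)}$; note that $\kappa<2$.
It suffices to show that an immersion with normal curvatures at most $\kappa$ is the Veronese embedding.

For such an immersion, all four terms in \eqref{eq:four} are nonnegative.
By \ref{thm:key}, they vanish identically.
Since $Z\equiv\kappa^2$, we get $|\II(v,v)|^2=\kappa^2|v|^4$ for every tangent vector $v$.
By polarization,
\begin{equation}\label{eq:isotropic}
\langle\II(v,v),\II(v,y)\rangle=\kappa^2|v|^2\langle v,y\rangle.
\end{equation}

Further, $\Sc^*\equiv|\II|^2$.
So \ref{lem:gauss} provides at each point a skew operator $J$ with $\II(Jv,Jy)=\II(v,y)$.
Since $|\II(v,v)|=\kappa|v|^2$, this operator is orthogonal.
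Thus $J^2=-I$, and $J$ commutes with all shape operators.

On an open dense set, the skew operators that commute with all shape operators form, locally, a smooth vector bundle.
Near a point of this set, extend $J$ to a smooth section $\sigma$ of the bundle, and replace $\sigma$ by $\sigma(-\sigma^2)^{-1/2}$.
We obtain a smooth local field $J$ of orthogonal complex structures such that
\[\II(v,Jv)=0\qquad\text{and}\qquad\II(v,v)=\II(Jv,Jv).\]

By the Codazzi equation, the tensor $C=\nabla\II$ is symmetric in its three arguments.
Fix $v\in\T_p$ and set $W=\II(v,\T_p)=\II(Jv,\T_p)$.
Differentiate the first identity above in the direction $Jv$ and the second in the direction $v$.
The terms with $\nabla J$ lie in $W$, so
\[C(v,Jv,Jv)\in W\qquad\text{and}\qquad C(v,v,v)-C(v,Jv,Jv)\in W.\]
Hence $C(v,v,v)\in W$.

On the other hand, differentiating $|\II(v,v)|^2=\kappa^2|v|^4$ in the direction $y$ gives $\langle\II(v,v),C(v,v,y)\rangle=0$.
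Differentiating \eqref{eq:isotropic} in the direction $v$, we then get $\langle C(v,v,v),\II(v,y)\rangle=0$ for all $y$.
That is, $C(v,v,v)\perp W$.
So $C$ vanishes on a dense set, and hence everywhere.

Together with \eqref{eq:isotropic}, this shows that $\gamma'''=-\kappa^2\gamma'$ for each unit-speed geodesic $\gamma$.
So all geodesics are circles of curvature $\kappa$.
By the theorem of John Little and Kunio Sakamoto \cite{little,sakamoto}, a closed connected immersed manifold with this property covers a round sphere or a rescaled Veronese image of a real, complex, quaternionic, or octonionic projective space.
If $n\ge2$, then the condition $H^2(M;\RR)\ne0$ leaves only $\CP^n$, and the scale is determined by $\kappa$.
If $n=1$, then $\kappa=1$; so all geodesics are great circles of $\partial\BB^q$, and $M$ is a great two-sphere.
\end{proof}

\section{Spinor formulas}

From now on, $M$ is a symplectic-like Riemannian $2n$-manifold.
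We refer to \cite[Appendix D]{lawson-michelsohn} for spin$^c$ Dirac operators.

Rational classes are dense, so we may assume that $\omega$ is the first Chern class of a line bundle.
Take a spin$^c$ structure with first Chern class $c_1$, and twist it by the $k$-th power of this bundle.
By the Atiyah--Singer theorem, the index of its Dirac operator is $\int_M e^{c_1/2+k\omega}\hat A(M)$.
This polynomial in $k$ has the leading coefficient $\frac1{n!}\int_M\omega^n\ne0$.
So we can fix a spin$^c$ structure with nonzero index; denote its spinor bundle by $S$.

A spin$^c$ connection $\nabla$ on $S$ has curvature
\begin{equation}\label{eq:curvature}
\nabla_i\nabla_j-\nabla_j\nabla_i=-\tfrac14\sum_{k,l}R_{ijkl}\,e_ke_l+\sqrt{-1}\,F_{ij},
\end{equation}
where $F$ is a real closed 2-form, and $e_k^2=-1$.
Passing from $\nabla$ to $\nabla+\sqrt{-1}\,a$ adds $da$ to $F$.
So $F$ can be any smooth form in a certain cohomology class, which we denote by $\mathfrak f$.
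Since the index is nonzero, \emph{every such connection has a nonzero harmonic spinor}.

It will be convenient to work with finite tuples of spinors, that is, with sections of $S\otimes\CC^k$.
Hermitian products are linear in the first argument.
To a tuple $\Psi$ we assign a function and a real 2-form:
\[\rho_\Psi=|\Psi|^2,\qquad(\sigma_\Psi)_{ij}=-\langle\sqrt{-1}\,e_ie_j\Psi,\Psi\rangle\quad\text{for}\quad i\ne j.\]
The operator $\sqrt{-1}\,e_ie_j$ is a Hermitian involution, so
\[|\sigma_\Psi|_\infty\le\rho_\Psi.\]
For a tuple $\Phi$ of harmonic spinors, the Lichnerowicz formula gives
\begin{equation}\label{eq:lichnerowicz}
\int_M|\nabla\Phi|^2=\int_M\left(\langle F,\sigma_\Phi\rangle-\tfrac14\Sc\,\rho_\Phi\right).
\end{equation}

The next lemma is a spinor version of the gauge-invariant Jacobian and the Bogomolny inequality from the theory of vortices; compare \cite{jaffe-taubes}.

\begin{lemma}\label{lem:jacobian}
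For any $C^1$-smooth tuple of spinors $u$, there is a continuous 2-form $B$ such that $|B|_1\le|\nabla u|^2$ and the form
\[(1-\rho_u)F+\tfrac12\Rop\sigma_u+B\]
is weakly closed and represents $\mathfrak f$.
\end{lemma}

\begin{proof}
Set $B_{ij}=2\Im\langle\nabla_iu,\nabla_ju\rangle$ and $a_j=\Im\langle\nabla_ju,u\rangle$.
In an orthonormal basis adapted to $B$,
\[|B|_1\le\sum_{j=1}^n2\,|\nabla_{2j-1}u|\,|\nabla_{2j}u|\le|\nabla u|^2.\]

Suppose $u$ is smooth.
Note that $\langle e_ke_lu,u\rangle=\sqrt{-1}\,(\sigma_u)_{kl}$ for $k\ne l$.
By \eqref{eq:curvature},
\[(da)_{ij}=\Im\langle(\nabla_i\nabla_j-\nabla_j\nabla_i)u,u\rangle-B_{ij}
=\left(\rho_uF-\tfrac12\Rop\sigma_u-B\right)_{ij}.\]
So the form in question is $F-da$.
For general $u$, the same identity holds weakly, by approximation in $C^1$.
\end{proof}

Let $m$ be a smooth positive measure on $M$, and let $\Delta_m$ be the weighted Laplacian, which is self-adjoint in $L^2(m)$.
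Integration by parts gives
\begin{equation}\label{eq:weight}
\int f^2\,|\nabla(\Psi/f)|^2\,dm=\int\left(|\nabla\Psi|^2+\rho_\Psi\,\frac{\Delta_mf}{f}\right)dm
\end{equation}
for any smooth $\Psi$ and any positive function $f\in C^1\cap W^{2,2}$.

\section{Main case}

It remains to prove \ref{thm:key}.
The proof is based on the fact that the term $|\nabla u|^2$ has the same coefficient in \ref{lem:jacobian} as in \eqref{eq:lichnerowicz}.
Because of this, a harmonic spinor lowers a suitable weighted $L^1$-size of $F$.
We measure this size in a way that depends on the spinor, and use a fixed-point theorem to find a connection for which it cannot be lowered.

Suppose that the function in \ref{thm:key} is nonnegative and is positive somewhere.
Then the first eigenvalue of $-4\Delta+\Sc-\Sc^*$ is positive.
Approximate $\Sc^*$ uniformly by a smooth function, and replace $\xi$ by the first eigenfunction of the resulting operator.
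After that,
\[\Sc-\Sc^*-4\,\frac{\Delta\xi}{\xi}\ge4c\]
for a constant $c>0$.
Rescale $\xi$ so that $m=\xi^2\,\mathrm{vol}$ is a probability measure.
\emph{All integrals below are taken with respect to $m$.}

Let $\Phi$ be a tuple of harmonic spinors, and let $\Psi=\Phi/\xi$.
Apply \eqref{eq:weight} to the volume measure, the tuple $\Phi$, and $f=\xi$.
Together with \eqref{eq:lichnerowicz}, it gives
\begin{equation}\label{eq:energy}
\int|\nabla\Psi|^2\le\int\left(\langle F,\sigma_\Psi\rangle-\left(\tfrac14\Sc^*+c\right)\rho_\Psi\right).
\end{equation}

Choose $K>0$ such that $\frac12|\Rop\alpha|_1\le K|\alpha|_\infty$ for all 2-forms $\alpha$ on $M$, and set
\[\Lambda=2(K+c).\]

\paragraph{The functional.}
Let $\rho$ be a smooth function and $\sigma$ a smooth 2-form such that $|\sigma|_\infty\le\rho$ and $\int\rho=1$.
Let $w$ be the solution of the obstacle problem
\begin{equation}\label{eq:obstacle}
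w\ge\rho,\qquad\Delta_mw\le\Lambda w,\qquad\Delta_mw=\Lambda w\ \text{ on the set }\ \{w>\rho\}.
\end{equation}
This solution exists and lies in $W^{2,p}$ for all finite $p$; it is the least function that satisfies the first two conditions \cite[Chapters II and IV]{kinderlehrer-stampacchia}.
Adding a positive constant preserves the second condition.
Hence the map $\rho\mapsto w$ is 1-Lipschitz in the sup-norm.

The second condition implies that
\begin{equation}\label{eq:super}
e^{t\Delta_m}w\le e^{\Lambda t}w\qquad\text{for}\quad t\ge0.
\end{equation}
Take $t=1$ and recall that the heat kernel is positive.
We get
\begin{equation}\label{eq:harnack}
\min w\ge b\int w,
\end{equation}
where $b\in(0,1]$ does not depend on $\rho$.

For a continuous 2-form $F$, set
\[\E_{\rho,\sigma}(F)=\inf_G\int\bigl(\langle G,\sigma\rangle+w\,|F-G|_1\bigr),\]
where $G$ runs over measurable 2-forms with $|G|_1\le K$; we call such forms \emph{admissible}.
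This functional is convex in $F$, and it is jointly continuous in $(F,\rho,\sigma)$ with respect to the sup-norm.
Since $|\sigma|_\infty\le w$, we have
\begin{equation}\label{eq:bounds}
\int\langle F,\sigma\rangle\le\E_{\rho,\sigma}(F)\le\int w\,|F|_1\le\E_{\rho,\sigma}(F)+2K\int w.
\end{equation}

\begin{claim}\label{clm:descent}
Let $\Phi$ be a tuple of harmonic spinors for a connection with the form $F$.
Set $\Psi=\Phi/\xi$, $\rho=\rho_\Psi$, and $\sigma=\sigma_\Psi$; assume $\int\rho=1$.
Then $\mathfrak f$ is represented by a continuous form $F'$ such that
\[\E_{\rho,\sigma}(F')\le\E_{\rho,\sigma}(F)-c\int w.\]
\end{claim}

\begin{proof}
Set $\theta=\rho/w$; so $0\le\theta\le1$.
Applying \ref{lem:jacobian} to $u=\Psi/\sqrt w$, we get the form
\[F'=(1-\theta)F+\tfrac1{2w}\Rop\sigma+B.\]

Let us estimate $B$.
Note that $\Delta_m\sqrt w/\sqrt w\le\Delta_mw/(2w)$.
Further, by \eqref{eq:obstacle},
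\[\int\theta\,\Delta_mw=-\int(1-\theta)\,\Delta_mw=-\Lambda\int(w-\rho).\]
So \eqref{eq:weight} with $f=\sqrt w$ gives
\begin{equation}\label{eq:B}
\int w\,|B|_1\le\int w\,|\nabla u|^2\le\int|\nabla\Psi|^2-\tfrac\Lambda2\int(w-\rho).
\end{equation}

Given an admissible form $G$, set
\[G'=(1-\theta)G+\tfrac1{2w}\Rop\sigma.\]
The last term has mass at most $\theta K$, so $G'$ is admissible as well.
Consider the two integrands
\[h=\langle G,\sigma\rangle+w\,|F-G|_1,\qquad h'=\langle G',\sigma\rangle+w\,|F'-G'|_1.\]
Observe that $F'-G'=(1-\theta)(F-G)+B$ and
\[\tfrac1{2w}\langle\Rop\sigma,\sigma\rangle\le\tfrac14\Sc^*\,\theta\rho\le\tfrac14\Sc^*\rho.\]
Therefore
\[h'\le h-\theta h+\tfrac14\Sc^*\rho+w\,|B|_1.\]
Since $\rho\,|F-G|_1\ge\langle F-G,\sigma\rangle$, we also have
\[\theta h\ge\langle F,\sigma\rangle-(1-\theta)\langle G,\sigma\rangle\ge\langle F,\sigma\rangle-K(w-\rho).\]

Combine the last two inequalities, integrate, and use \eqref{eq:B} and \eqref{eq:energy}.
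The terms with $\langle F,\sigma\rangle$ and $\Sc^*$ cancel, and we obtain
\[\int h'\le\int h-c\int\rho-\left(\tfrac\Lambda2-K\right)\int(w-\rho)=\int h-c\int w.\]
It remains to take the infimum over $G$.
\end{proof}

\paragraph{Smoothing.}
Denote by $P_t$ the heat semigroup of the $m$-weighted Hodge Laplacian on 2-forms.
It is self-adjoint in $L^2(m)$, it has a smooth kernel for $t>0$, and it preserves the cohomology classes of closed forms.
Its generator differs from the weighted connection Laplacian by a term of order zero, and parallel transport preserves the mass.
So the Feynman--Kac formula gives a constant $A\ge0$ such that
\begin{equation}\label{eq:domination}
|P_t\alpha|_1\le e^{At}\,e^{t\Delta_m}|\alpha|_1
\end{equation}
for any integrable 2-form $\alpha$.

Let $F_0$ be the $m$-harmonic representative of $\mathfrak f$; so $P_tF_0=F_0$.
Set
\[C_0=\max|F_0|_1,\qquad C_1=(C_0+2K)/b.\]
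Given $t>0$, consider all forms $P_tF$, where $F$ is a continuous representative of $\mathfrak f$ with $\int|F|_1\le C_1$.
Denote by $\mathcal F_t$ the $C^\infty$-closure of this set.
It is convex and compact in $C^\infty$, it consists of representatives of $\mathfrak f$, and it contains $F_0$.

\begin{claim}\label{clm:fixed}
For any $t>0$, there are a connection with a form $F\in\mathcal F_t$ and a tuple $\Phi$ of its harmonic spinors with the following property.
For $\Psi=\Phi/\xi$, $\rho=\rho_\Psi$, and $\sigma=\sigma_\Psi$, we have $\int\rho=1$, and $F$ minimizes $\E_{\rho,\sigma}$ on $\mathcal F_t$.
\end{claim}

\begin{proof}
Fix a connection $\nabla^0$ with the form $F_0$.
To $F\in\mathcal F_t$ assign the connection $\nabla^0+\sqrt{-1}\,a$, where $a$ is the coexact primitive of $F-F_0$; it depends continuously on $F$.
Denote by $D(F)$ the set of pairs $(\rho_\Psi,\sigma_\Psi)$, where $\xi\Psi$ is a tuple of harmonic spinors for this connection and $\int\rho_\Psi=1$.

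The set $D(F)$ is nonempty since the index is nonzero.
It is convex since tuples can be rescaled and concatenated.

A unitary change of a tuple does not affect $(\rho_\Psi,\sigma_\Psi)$.
So it is enough to consider tuples whose length is the dimension of the space of harmonic spinors.
This dimension is bounded on the compact set $\mathcal F_t$.
By elliptic estimates, the graph of $D$ is therefore compact in $C^\infty$.
Let $\mathcal D$ be the closed convex hull of the union of all $D(F)$.
It is compact in $C^\infty$, and its elements satisfy $|\sigma|_\infty\le\rho$ and $\int\rho=1$.

For $(\rho,\sigma)\in\mathcal D$, let $Q(\rho,\sigma)$ be the set of minimum points of $\E_{\rho,\sigma}$ on $\mathcal F_t$.
The set-valued map
\[\bigl(F,(\rho,\sigma)\bigr)\mapsto Q(\rho,\sigma)\times D(F)\]
acts on $\mathcal F_t\times\mathcal D$, which is a compact convex subset of a locally convex space.
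Its graph is closed, and its values are nonempty and convex.
By the Kakutani--Fan--Glicksberg theorem \cite{fan,glicksberg}, it has a fixed point.
\end{proof}

\begin{proof}[End of the proof of \ref{thm:key}]
Given $t>0$, take $F$, $\Psi$, $\rho$, and $\sigma$ from \ref{clm:fixed}, and then $F'$ from \ref{clm:descent}.
Set $\E=\E_{\rho,\sigma}$ and $V=\int w$; note that $V\ge1$.
These objects depend on $t$, but the constants $c$, $K$, $\Lambda$, $b$, $A$, $C_0$, and $C_1$ do not.

Since $F_0\in\mathcal F_t$, we have
\[\E(F')\le\E(F)\le\E(F_0)\le C_0V.\]
This has two consequences.

First, $\int w\,|F'|_1\le(C_0+2K)V$ by \eqref{eq:bounds}.
By \eqref{eq:harnack}, it follows that $\int|F'|_1\le C_1$; so $P_tF'\in\mathcal F_t$.

Second, $\int|\nabla\Psi|^2\le C_0V$ by \eqref{eq:energy} and \eqref{eq:bounds}.
Up to a dimensional factor, $|\nabla\sigma|$ is at most $|\Psi|\,|\nabla\Psi|$.
Hence the forms $\sigma/V$ are bounded in $W^{1,1}$ uniformly in $t$, and so they lie in a fixed compact subset of $L^1$.
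The semigroup $P_t$ is strongly continuous on $L^1$; therefore
\begin{equation}\label{eq:sigma}
\frac1V\int|P_t\sigma-\sigma|_\infty\to0\qquad\text{as}\quad t\to0.
\end{equation}

Let $G$ be an admissible form.
By \eqref{eq:domination}, the form $e^{-At}P_tG$ is admissible too, and
\[|P_tF'-e^{-At}P_tG|_1\le e^{At}\,e^{t\Delta_m}|F'-G|_1+(e^{At}-1)K.\]
Using self-adjointness of the two semigroups and \eqref{eq:super}, we get
\[\E(P_tF')\le\int\langle G,e^{-At}P_t\sigma\rangle+e^{(A+\Lambda)t}\int w\,|F'-G|_1+(e^{At}-1)KV.\]
Here $\int w\,|F'-G|_1\le(C_0+3K)V$.
Applying \eqref{eq:sigma} and taking the infimum over $G$, we obtain
\[\E(P_tF')\le\E(F')+\varepsilon(t)V\le\E(F)-\bigl(c-\varepsilon(t)\bigr)V,\]
where $\varepsilon(t)\to0$ as $t\to0$.

So $\E(P_tF')<\E(F)$ for small $t$.
But $P_tF'\in\mathcal F_t$, and $F$ minimizes $\E$ on $\mathcal F_t$.
This contradiction proves the key theorem.
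\end{proof}

\end{document}
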